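\documentclass[pra,onecolumn,amsmath,amssymb]{revtex4}
\usepackage{bm}
\newcommand{\fh}{\hat{\bm f}}
\newcommand{\zh}{\hat{\bm z}}
\newcommand{\sT}{\mathsf T}
\newcommand{\sS}{\mathsf S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}

\title{Dissipative hydrodynamics of a ferromagnetic Bose-Einstein condensate
beyond the spin-coherent approximation: Nematic correction and error bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The dissipative hydrodynamic equation of a ferromagnetic Bose-Einstein
condensate, an extended Landau-Lifshitz-Gilbert equation, assumes that the
spinor is a spin-coherent state at every point. We go one order beyond this
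assumption in $\epsilon$, the squared ratio of the spin healing length to the
length of the texture, for any integer spin. The equation remains closed in the
density, the superfluid velocity, and the spin direction. The whole correction
is contained in one nematic tensor, which modifies the spin stiffness, the
anisotropy field, and the Gilbert damping. We prove that, on finite time
intervals and for prepared initial data, smooth solutions of the corrected
equation approximate the dissipative Gross-Pitaevskii equation with an error
$O(\epsilon^2)$. The error of the uncorrected equation is $O(\epsilon)$ and in
general no smaller. The estimate includes the dipolar interaction and is uniform
in the damping rate and the compressibility. The corrected equation also gives
the first-order shifts of the threshold for domain formation and of the domain
wall energy.
\end{abstract}
\maketitle

\section{Introduction}

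In a ferromagnetic Bose-Einstein condensate (BEC), a rotation of the spin about
its own axis is the same as a change of the condensate phase~\cite{Ho}. The flow
of atoms is therefore tied to the motion of the magnetization. On scales longer
than the spin healing length, both are described by a hydrodynamic equation of
Landau-Lifshitz type~\cite{Lamacraft,Barnett,KK10}. Kudo and
Kawaguchi~\cite{KK11} included dissipation. They reduced the damped
Gross-Pitaevskii (GP) equation to an extended Landau-Lifshitz-Gilbert (LLG)
equation with an adiabatic spin-transfer torque, and applied it to magnetic
domain formation. Their derivation inserts a spin-coherent state into the GP
equation and gives no estimate of the error. The error can be large. In their
simulations, domains appear at a quadratic Zeeman energy $q/h\simeq-30$~Hz in the
hydrodynamic description, but at about $-40$~Hz in the GP equation.

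Later work has either kept the coherent-state closure~\cite{Fujimoto} or given up
closure. The spin-1 equations of Yukawa and Ueda~\cite{Yukawa} and the recent
Lie-Poisson formulation of Liu and Huang~\cite{LiuHuang} treat the nematic tensor
and higher multipoles as independent fields. They are equivalent to the
conservative GP equation and retain its fast modes. On the mathematical side, the
undamped spin-$1/2$ equation, known as the incompressible Schr\"odinger
flow~\cite{Chern}, has been shown to be locally well posed in two
dimensions~\cite{Kim}. We know of no closed dissipative equation beyond leading
order, and of no error bound for the equation of Ref.~\cite{KK11}.

In this paper, we supply both. With $\hbar=M=1$, where $M$ is the atomic mass,
the spin direction $\fh$ of a spin-$F$ condensate of density $n$ and superfluid
velocity $\bm v$ obeys
\begin{align}
\partial_t\fh&=\fh\times\bm B_{\rm eff}
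-\Gamma\,\fh\times(1-\sT)\partial_t\fh-(\bm v\cdot\nabla)\fh,
\label{eq.LLG}\\
\bm B_{\rm eff}&=\frac1{2n}\partial_j\bigl[n(1-\sT)\partial_j\fh\bigr]
-c_{\rm dd}\bm b-p\zh-q\hat f_z(2F-1-\sT)\zh .
\label{eq.B}
\end{align}
Here $\Gamma$ is the damping rate, $p$ and $q$ are the linear and quadratic
Zeeman energies, $c_{\rm dd}\bm b$ is the dipolar field, and repeated spatial
indices are summed. The new object is the tensor
\begin{equation}
\sT=\frac{2(2F-1)\epsilon}{n}\,\sS_\perp,\qquad
\sS=\tfrac12\,\partial_j\fh\otimes\partial_j\fh-q\,\zh\otimes\zh,\qquad
\sS_\perp=\Pi\sS\Pi-\tfrac12\Pi\tr(\Pi\sS),
\label{eq.T}
\end{equation}
where $\Pi=1-\fh\otimes\fh$ and $n/\epsilon$ is the gap of the $m=F-2$ mode.
Setting $\sT=0$ gives the equation of Ref.~\cite{KK11}. We prove that including
$\sT$ lowers the error from $O(\epsilon)$ to $O(\epsilon^2)$.

Several ingredients have precedents. The effect of quadrupolar variables on spin
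textures has been studied in spin-1 lattice magnets~\cite{Ivanov}, and the idea
of eliminating a gapped mode in favor of a higher-gradient energy is standard.
Damping tensors that depend on the texture are known in conducting ferromagnets,
where they have a different origin~\cite{damping}. Our proof is a modulated
energy argument in the sense of Refs.~\cite{Brenier,LinZhang}. It is carried out
in a frame that follows the local spinor, where the large interaction terms
produce no large error terms.

Section~\ref{sec:hydro} specifies the model and the complete hydrodynamic system.
Section~\ref{sec:error} states the error bound and its consequences.
Section~\ref{sec:length} applies the corrected equation to domain patterns, and
Sec.~\ref{sec:conc} concludes. The proofs are in the appendices.

\section{\label{sec:hydro}Corrected hydrodynamic equation}

We consider $N$ atoms of integer spin $F\ge1$ in a periodic box. Lengths are
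measured in units of the texture length $\ell$, and the density in units of a
typical density. The mean-field energy is
\begin{equation}
\mathcal E=\int d\bm r\Bigl[\tfrac12|\nabla\Psi|^2+U|\Psi|^2
+\Psi^\dagger(pF_z+qF_z^2)\Psi+\frac{c_{\rm dd}}2\bm f\cdot\bm b
+\frac12\sum_{S\ {\rm even}}g_S|\mathcal P_S(\Psi\otimes\Psi)|^2\Bigr].
\end{equation}
Here $\bm f=\Psi^\dagger\bm F\Psi$, $\mathcal P_S$ projects onto total spin $S$,
and $g_S$ is the coupling constant of that channel. The dipolar field is
$\bm b=Q\bm f$, where $Q$ multiplies Fourier components by a real symmetric
matrix $\tilde Q(\bm k)=\tilde Q(-\bm k)$. We only require that
\begin{equation}
\tilde Q(\bm k)\ \text{ and }\ |\bm k|\,\nabla_{\bm k}\tilde Q(\bm k)
\ \text{ are bounded}.
\label{eq.Q}
\end{equation}
This covers the three-dimensional kernel and both quasi-two-dimensional kernels
of Ref.~\cite{KK11}. The dissipative GP equation~\cite{Choi,KK11} is
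\begin{equation}
(i-\Gamma)\partial_t\Psi=\frac{\delta\mathcal E}{\delta\Psi^\dagger}-\mu(t)\Psi,
\qquad 0\le\Gamma\le1,
\label{eq.GP}
\end{equation}
where the real function $\mu(t)$ keeps $N$ fixed.

We split the short-range interaction as $\frac g2|\Psi|^4+\epsilon^{-1}W(\Psi)$,
with
\begin{equation}
g=g_{2F},\qquad
\frac1\epsilon=\frac{2F}{4F-1}(g_{2F-2}-g_{2F}),\qquad
W(\Psi)=\frac\epsilon2\sum_{S<2F}(g_S-g)|\mathcal P_S(\Psi\otimes\Psi)|^2 .
\end{equation}
Let $\chi_k$ be the spin state $m=F-k$. For small $z\perp\chi_0$ we have
(Appendix~\ref{sec:A})
\begin{equation}
W(\chi_0+z)=\sum_{k\ge2}\gamma_k|z_k|^2+O(|z|^3),\qquad\gamma_2=1 .
\label{eq.hess}
\end{equation}
We assume that the condensate is ferromagnetic, in the sense that $\epsilon>0$,
$W\ge0$, and all $\gamma_k>0$. A sufficient condition is $g_S>g_{2F}$ for all
$S<2F$. We let $\epsilon\to0$ with $W$, $p$, $q$, and $c_{\rm dd}$ fixed. For
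$F=1$, in the usual notation, $g=c_0+c_1$ and
$\epsilon=1/(2|c_1|)=(\xi_{\rm sp}/\ell)^2$, where $\xi_{\rm sp}$ is the spin
healing length.

The hydrodynamic fields are the density $n$ and a coherent spinor
$\zeta=\cU\chi_0$, where $\cU(\bm r,t)$ is a phase factor times a spin rotation.
They define
\begin{equation}
\fh=\zeta^\dagger\bm F\zeta/F,\qquad
\bm v=\im\zeta^\dagger\nabla\zeta,\qquad a=\im\zeta^\dagger\partial_t\zeta .
\end{equation}
A smooth periodic frame $\cU$ exists for every smooth periodic $\zeta$. Indeed,
the obstruction is the pull-back of a class in
$H^2(S^3/\mathbb Z_{2F};\mathbb Z)=\mathbb Z_{2F}$, and the cohomology of a torus
has no torsion.

The corrected system consists of Eqs.~(\ref{eq.LLG})--(\ref{eq.T}), with
$\bm b=Q(Fn\fh)$, together with
\begin{gather}
\partial_tn+\nabla\cdot(n\bm v)=2\Gamma na,\label{eq.cont}\\
a+\frac{\Gamma}{2n}\partial_tn+P-\frac{\nabla^2\sqrt n}{2\sqrt n}+\frac{\bm v^2}2
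+\frac F4|\nabla\fh|^2+pF\hat f_z+\frac{qF}2\bigl[1+(2F-1)\hat f_z^2\bigr]
+c_{\rm dd}F\bm b\cdot\fh=0 .\label{eq.Jos}
\end{gather}
Here $P=U+gn-\mu_{\rm h}(t)$, and $\mu_{\rm h}$ keeps $\int n=N$.
Equations~(\ref{eq.cont}) and (\ref{eq.Jos}) contain no correction of order
$\epsilon$. The phase can be eliminated with the kinematic identity
$\partial_t\bm v=\nabla a+F(\nabla\fh)\cdot(\fh\times\partial_t\fh)$.

For a stationary density and $\Gamma>0$, Eq.~(\ref{eq.cont}) gives
\begin{equation}
\partial_t\bm v=\nabla\Bigl[\frac{\nabla\cdot(n\bm v)}{2\Gamma n}\Bigr]
+F(\nabla\fh)\cdot(\fh\times\partial_t\fh).
\label{eq.v}
\end{equation}
For uniform $n$ this is the velocity equation of Ref.~\cite{KK11}. For
nonuniform $n$ the factor $1/n$ must stay inside the gradient.

The origin of $\sT$ is as follows. The texture and the quadratic Zeeman effect
mix the local $m=F-2$ state into $\zeta$ with an amplitude of order $\epsilon$.
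This shortens the magnetization only at order $\epsilon^2$, but it changes the
nematic density $\mathsf N_{ab}=\frac12\Psi^\dagger\{F_a,F_b\}\Psi$ at order
$\epsilon$, to
\begin{equation}
\mathsf N_{\rm h}=\frac{Fn}2\bigl[1+(2F-1)\fh\otimes\fh+\sT\bigr].
\label{eq.N}
\end{equation}
The spin current, the damping torque, and the Zeeman torque all feel this
change. The velocity still enters Eq.~(\ref{eq.LLG}) only through the adiabatic
torque.

The correction to $\bm B_{\rm eff}$ comes from an energy. Under a variation
$d\fh\perp\fh$, which also changes $\Pi$, we have
$d\tr\sS_\perp^2=2(\partial_jd\fh)\cdot\sS_\perp\partial_j\fh
+4q\hat f_z\,d\fh\cdot\sS_\perp\zh$.
The transverse part of the $\sT$ terms in Eq.~(\ref{eq.B}) is therefore
$-(Fn)^{-1}\delta\mathcal E_1/\delta\fh$, with
\begin{equation}
\mathcal E_1=-\frac{F(2F-1)}2\,\epsilon\int d\bm r\,\tr\sS_\perp^2 .
\label{eq.E1}
\end{equation}
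This energy is negative and quartic in gradients, so the corrected equation
should be used only while $\sT$ is small.

\section{\label{sec:error}Error bound}

We consider families of hydrodynamic fields on a fixed interval $0\le t\le T$,
labeled by $\epsilon$, $g$, and $\Gamma$. We write $X=O(\nu)$ if $X$ and each of
its space and time derivatives are bounded by a constant times $\nu$ throughout
the family. A family is called \emph{regular} if $\int n=N$, $n\ge n_{\min}>0$,
and $n,\cU,P=O(1)$.

To a regular family we assign the wave function
\begin{equation}
\Phi=\sqrt n\,\cV\chi_0,\qquad\cV=\cU e^{\epsilon Y},\qquad
Y=y\chi_0^\dagger-\chi_0y^\dagger .
\label{eq.Phi}
\end{equation}
The vector $y=O(1)$ has components only along $\chi_k$ with $k\ge2$, and is given
in Eq.~(\ref{eq.y}). We write any other wave function as $\Psi=\sqrt n\,\cV u$,
with $u=u_0\chi_0+z$ and $z\perp\chi_0$. Its distance from $\Phi$ is measured by
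\begin{equation}
\cD=\int d\bm r\,\Bigl[|\nabla u|^2+|z|^2+g(|u|^2-1)^2+\epsilon^{-1}W(u)\Bigr],
\end{equation}
which is insensitive to a global phase.

\medskip\noindent\textbf{Theorem.}
{\itshape Let a regular family satisfy Eqs.~(\ref{eq.LLG}), (\ref{eq.cont}), and
(\ref{eq.Jos}) up to terms $O(\nu)$, with $0\le\nu\le1$. There are positive
constants $\epsilon_*$, $g_*$, and $C$ with the following property. For
$\epsilon\le\epsilon_*$, $g\ge g_*$, and $0\le\Gamma\le1$, every smooth solution
$\Psi$ of Eq.~(\ref{eq.GP}) with $N$ atoms satisfies
\begin{equation}
\cD(t)\le C\bigl[\cD(0)+(\nu+\epsilon^2)^2\bigr],\qquad 0\le t\le T .
\label{eq.main}
\end{equation}
In particular, if $\Psi(0)=\Phi(0)$, then
\begin{equation}
\min_\vartheta\|\Psi-e^{i\vartheta}\Phi\|_{H^1}+\|\bm f-Fn\fh\|_{L^2}
+\|\mathsf N-\mathsf N_{\rm h}\|_{L^2}
+\|\im\Psi^\dagger\nabla\Psi-n\bm v\|_{L^1}\le C(\nu+\epsilon^2).
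\label{eq.obs}
\end{equation}
The constants depend on $T$, the box, $F$, $W$, $p$, $q$, $c_{\rm dd}$, $Q$, and
the bounds on the family. They have no other dependence on $\epsilon$, $g$, or
$\Gamma$.}
\medskip

Appendix~\ref{sec:A} shows that $\Phi$ solves the GP equation up to
$O(\nu+\epsilon^2)$, and Appendix~\ref{sec:B} deduces the theorem. No smallness
of $\cD(0)$ is needed. No relation between $g$ and $\epsilon$ is needed either,
which matters for $^{87}$Rb, where $g\epsilon$ is about $10^2$. For $\Gamma>0$
and up to three dimensions, Eq.~(\ref{eq.GP}) is a subcritical semilinear
parabolic equation, so the $H^1$ bound itself keeps $\Psi$ smooth up to time $T$.

Exact solutions of the corrected system have $\nu=0$, and hence an error
$O(\epsilon^2)$. We draw three further consequences. In the first two, the trap
is $U={\rm const}-gn_0(\bm r)$, with a smooth positive Thomas-Fermi profile $n_0$
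such that $\int n_0=N$. This includes the uniform system.

\emph{The incompressible equations.} Suppose that $\cU=O(1)$ solves
Eqs.~(\ref{eq.LLG}) and (\ref{eq.cont}) with $n=n_0$. Define $P$ by
Eq.~(\ref{eq.Jos}), and then put
\begin{equation}
n=n_0+(P-\langle P\rangle)/g,
\label{eq.n}
\end{equation}
where $\langle P\rangle$ is the spatial mean. For large $g$ this is a regular
family with $\nu=1/g$. The corrected incompressible equation thus has an error
$O(\epsilon^2+1/g)$. If we start from a solution with $\sT=0$, the same argument
applies with $\nu=\epsilon+1/g$. This justifies the equation of
Ref.~\cite{KK11}, with the velocity equation in the form~(\ref{eq.v}), up to an
error $O(\epsilon+1/g)$.

\emph{Existence of regular families.} Fix $\Gamma>0$, and take any smooth
solution of the uncorrected incompressible equations on $[0,T]$.
Appendix~\ref{sec:C} constructs a regular family with the same initial spinor
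$\zeta$ and with $\nu=\epsilon^2+g^{-2}$. When $g\epsilon$ is bounded below, the
$O(\epsilon^2)$ accuracy is therefore attained for as long as the uncorrected
solution stays smooth.

\emph{The correction is necessary.} Take a uniform state with
$U=p=c_{\rm dd}=0$, and let $\theta$ and $\varphi$ be the polar angles of $\fh$.
Then
$\sT=-\tau(\hat{\bm e}_\theta\otimes\hat{\bm e}_\theta
-\hat{\bm e}_\varphi\otimes\hat{\bm e}_\varphi)$
with $\tau=(2F-1)\epsilon q\sin^2\theta/n$, and Eq.~(\ref{eq.LLG}) becomes
\begin{equation}
\dot\varphi=\frac{(2F-1+\tau)\,q\cos\theta}{1+\Gamma^2(1-\tau^2)},\qquad
\dot\theta=\Gamma(1-\tau)\dot\varphi\sin\theta .
\end{equation}
With $n$ constant, $a=0$, and $P$ taken from Eq.~(\ref{eq.Jos}), this is an exact
regular family for all $0\le\Gamma\le1$. By the theorem, it follows the GP
solution to $O(\epsilon^2)$. The solution is smooth in $\epsilon$, and at
$\epsilon=0$ we have
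\begin{equation}
\frac{\partial\varphi}{\partial\epsilon}
=\frac{(2F-1)q^2\cos\theta(0)\sin^2\theta(0)}{n(1+\Gamma^2)}\,t+O(t^2).
\end{equation}
If $q\cos\theta(0)\sin\theta(0)\ne0$, the uncorrected equation is thus in error
by at least a positive multiple of $\epsilon$ at each small fixed $t>0$.

\section{\label{sec:length}Application to domain patterns}

This section contains perturbative calculations with the corrected equation. They
are not used in the proof of the theorem.

\subsection{Dynamical instability}

We take the setting of Ref.~\cite{KK11}: a uniform spin-1 layer of thickness $d$,
with $p=\Gamma=0$ and the Larmor-averaged kernel
$\tilde Q=\frac{2\pi}3(3G-2)\,{\rm diag}(1,1,-2)$. Here
$G=\sqrt\pi\,kd\,e^{k^2d^2}{\rm erfc}(kd)$, and the couplings take their
quasi-two-dimensional values. At $\fh=\hat{\bm x}$ we have
$\sT_{yy}=-\sT_{zz}=\tilde q$, where $\tilde q=q/(2|c_1|n)$. Linearizing
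Eq.~(\ref{eq.LLG}) about this state gives the growth rate
\begin{equation}
\lambda^2=-\Bigl[(1+\tilde q)\Bigl(\frac{k^2}2+q\Bigr)+E_{\rm d}(1-G)\Bigr]
\Bigl[(1-\tilde q)\frac{k^2}2+\frac{E_{\rm d}}2G\Bigr],\qquad
E_{\rm d}=4\pi c_{\rm dd}n .
\label{eq.lam}
\end{equation}
The Bogoliubov analysis of the GP equation gives~\cite{KSKU,KK11}
\begin{equation}
\lambda_{\rm GP}^2=-\Bigl[\frac{k^2}2+q+E_{\rm d}(1-\tilde q')(1-G)\Bigr]
\Bigl[\frac{k^2}2+\frac{E_{\rm d}}2(1+\tilde q')G\Bigr],
\end{equation}
where $\tilde q'=q/[2n(|c_1|+4\pi c_{\rm dd}/3)]=\tilde q+O(\epsilon^2)$.
Multiplying the two brackets of Eq.~(\ref{eq.lam}) by $1-\tilde q$ and
$1+\tilde q$, respectively, shows that
$\lambda^2=\lambda_{\rm GP}^2+O(\epsilon^2)$. This is an independent check of
Eq.~(\ref{eq.T}). The uncorrected equation misses every term in $\tilde q$.

Let $q_0$ be the minimum of $k^2/2+E_{\rm d}(1-G)$, attained at $k_0$. To first
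order, the threshold for domain formation is
\begin{equation}
-q_{\rm c}=q_0\Bigl[1+\frac{E_{\rm d}\,(1-G|_{k_0})}{2|c_1|n}\Bigr].
\end{equation}
The parameters of Ref.~\cite{KK11} correspond to $E_{\rm d}/h\simeq40$~Hz,
$\hbar^2/(2Md^2h)\simeq58$~Hz, and $|c_1|n/h\simeq35$~Hz. Then
$q_0/h\simeq30$~Hz and $-q_{\rm c}/h\simeq39$~Hz, to be compared with the values
30 and 40~Hz reported there. Since $|\tilde q|$ is about $0.5$ in that case,
higher orders are not small, and only the sign and rough size of the shift are
significant.

\subsection{Domain wall energy}

Let $q<0$, $p=c_{\rm dd}=0$, and $n$ be uniform. The uncorrected wall has
$\fh=(\sin\theta,0,\cos\theta)$ and $d\theta/dx=\xi^{-1}\sin\theta$, with
$\xi^{-2}=2(2F-1)|q|$. Its energy per unit area is $Fn/\xi$. Since this wall is a
stationary point, the first-order shift is the value of $\mathcal E_1$ on it.
Using $\tr\sS_\perp^2=2F^2q^2\sin^4\theta$ and $\int\sin^4\theta\,dx=4\xi/3$, we
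find
\begin{equation}
E_{\rm wall}=\frac{Fn}\xi\Bigl[1-\frac{2F^2}3\frac{\epsilon|q|}n+\cdots\Bigr].
\end{equation}
For $F=1$ the bracket is $1-|q|/(3|c_1|n)$. The stripe width estimated in
Ref.~\cite{KK11} increases with the wall energy, so the correction makes the
domains narrower.

\section{\label{sec:conc}Conclusions and outlook}

We have extended the dissipative hydrodynamic equation of a ferromagnetic BEC by
one order in $\epsilon$ without adding a dynamical variable. The analogy with
conducting ferromagnets survives at this order, with a spin stiffness and a
Gilbert damping that are both multiplied by $1-\sT$. The error of the corrected
equation is $O(\epsilon^2)$, and the $O(\epsilon)$ bound for the uncorrected
equation cannot be improved.

The theorem has three limitations. First, it concerns finite times and smooth
textures of positive density. It does not cover the edge of a trapped cloud,
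singular vortex cores, or the unmagnetized walls that appear for
$|q|\gtrsim|c_1|n$. Second, the full accuracy requires initial data that already
carry the nematic distortion. A coherent state $\Psi(0)=\sqrt n\,\zeta$ has
$\cD(0)=O(\epsilon)$, and Eq.~(\ref{eq.main}) then gives only the rate
$\epsilon^{1/2}$. Third, although the estimate is uniform down to $\Gamma=0$, we
have constructed regular families for general textures only at fixed $\Gamma>0$.
An analysis of the initial layer and of the limit $\Gamma\to0$ of the
hydrodynamic solutions would address the last two points.

\appendix

\section{\label{sec:A}Residual of the corrected wave function}

We define the residual and its components $r_k$ by
\begin{equation}
\cR=(i-\Gamma)\partial_t\Phi-\frac{\delta\mathcal E}{\delta\Psi^\dagger}[\Phi]
+\mu_{\rm h}\Phi=\sqrt n\sum_kr_k\zeta_k,\qquad\zeta_k=\cU\chi_k .
\end{equation}
We show that $r_k=O(\nu+\epsilon^2)$ for all $k$. Since $|\Phi|^2=n$ exactly,
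$g$ enters $\cR$ only through $P=O(1)$.

\subsection{Local frame}

Let $(\hat{\bm e}_1,\hat{\bm e}_2,\fh)$ be the image of the Cartesian axes under
the rotation in $\cU$. Put $\bm w=\hat{\bm e}_1+i\hat{\bm e}_2$ and
$\kappa_\alpha=\bm w\cdot\partial_\alpha\fh$, where $\alpha$ is $t$ or a spatial
index. Dot products involve no complex conjugation. We have
$F_-\chi_{k-1}=s_k\chi_k$ with $s_k^2=k(2F-k+1)$, so that
$s_1^2s_2^2=4F(2F-1)$. The frame satisfies
\begin{align}
\cU^\dagger\bm F\cU&=\fh F_z+\tfrac12(\bar{\bm w}F_++\bm wF_-),\label{a.F}\\
\partial_\alpha\zeta_k&=i\omega_{\alpha k}\zeta_k
+\tfrac12\kappa_\alpha s_{k+1}\zeta_{k+1}
-\tfrac12\bar\kappa_\alpha s_k\zeta_{k-1}.\label{a.d}
\end{align}
The $\omega_{\alpha k}$ are real, and $\omega_{\alpha0}=v_\alpha$, where we write
$v_t=a$. With $\sigma=\bm w\cdot\sS\bm w=\frac12\kappa_j\kappa_j-qw_z^2$ and any
complex number $c$, we also have
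\begin{equation}
\fh\times\re(c\bm w)=\im(c\bm w),\qquad
\partial_\alpha\fh=\re(\bar\kappa_\alpha\bm w),\qquad
\sS_\perp=\tfrac12\re(\bar\sigma\,\bm w\otimes\bm w).
\label{a.w}
\end{equation}

\subsection{Gapped components}

For $S<2F$, $\mathcal P_S$ annihilates $\chi_0\otimes\chi_0$ and
$\chi_0\otimes\chi_1+\chi_1\otimes\chi_0$. The vectors
$\mathcal P_S(\chi_0\otimes\chi_k+\chi_k\otimes\chi_0)$ are orthogonal for
different $k$. This gives the form of Eq.~(\ref{eq.hess}). For $k=2$ only
$S=2F-2$ contributes. Since
$|\langle2F,2F-2|F,F;F,F-2\rangle|^2=(2F-1)/[2(4F-1)]$, the projection has
squared norm $4F/(4F-1)$, and hence $\gamma_2=1$.

Equation~(\ref{eq.Phi}) gives
$\Phi=\sqrt n\,[\zeta_0+\epsilon\sum_ky_k\zeta_k+O(\epsilon^2)]$. Acting on
$\sqrt n\,\zeta_0$, only the Laplacian and $qF_z^2$ reach a state with $k\ge2$.
By Eqs.~(\ref{a.F}) and (\ref{a.d}), they reach only $k=2$, with
$\zeta_2^\dagger\nabla^2\zeta_0=\frac14s_1s_2\kappa_j\kappa_j$ and
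$\zeta_2^\dagger F_z^2\zeta_0=\frac14s_1s_2w_z^2$. A Taylor expansion in
$\epsilon$ at fixed $y$ therefore gives
\begin{equation}
r_k=\tfrac14s_1s_2\sigma\,\delta_{k2}-n\gamma_ky_k+\epsilon\,\Xi_k[y]
+O(\epsilon^2),\qquad k\ge2 .
\end{equation}
The coefficient $\Xi_k[y]$ is a polynomial in $y$, $\bar y$, and their
derivatives, with $O(1)$ coefficients. We choose
\begin{equation}
y=y^{(1)}+\epsilon\sum_{k\ge2}\frac{\Xi_k[y^{(1)}]}{n\gamma_k}\chi_k,\qquad
y^{(1)}=\frac{s_1s_2\sigma}{4n}\chi_2 .
\label{eq.y}
\end{equation}
Then $r_k=O(\epsilon^2)$ for $k\ge2$, and
\begin{equation}
\Phi=\sqrt n\,(\zeta_0+\eta\zeta_2)+O(\epsilon^2),\qquad
\eta=\frac{\epsilon s_1s_2\sigma}{4n},\qquad
\sT=\frac{s_1s_2}F\re(\bar\eta\,\bm w\otimes\bm w).
\label{a.eta}
\end{equation}
The last equality follows from Eqs.~(\ref{eq.T}) and (\ref{a.w}).

\subsection{Densities and currents}

In this subsection and the next, $\simeq$ denotes equality up to
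$O(\epsilon^2)$. The matrix elements that we need are
$\zeta_2^\dagger\bm F\zeta_0=0$, $\zeta_2^\dagger\partial_\alpha\zeta_0=0$,
$\zeta_2^\dagger F_aF_b\zeta_0=\frac14s_1s_2w_aw_b$, and
\begin{equation}
\zeta_0^\dagger\bm F\partial_\alpha\zeta_0
=iFv_\alpha\fh+\tfrac F2\kappa_\alpha\bar{\bm w},\quad
\zeta_2^\dagger\bm F\partial_\alpha\zeta_0=\tfrac14s_1s_2\kappa_\alpha\bm w,\quad
\zeta_0^\dagger\bm F\partial_\alpha\zeta_2
=-\tfrac14s_1s_2\bar\kappa_\alpha\bar{\bm w}.
\end{equation}
With Eqs.~(\ref{a.w}) and (\ref{a.eta}), they give
\begin{gather}
\bm f[\Phi]\simeq Fn\fh,\qquad\mathsf N[\Phi]\simeq\mathsf N_{\rm h},\qquad
\im\Phi^\dagger\partial_\alpha\Phi\simeq nv_\alpha,\label{a.dens}\\
\bm j_\alpha\equiv\im\Phi^\dagger\bm F\partial_\alpha\Phi\simeq
Fn\bigl[v_\alpha\fh-\tfrac12\fh\times(1-\sT)\partial_\alpha\fh\bigr].
\label{a.j}
\end{gather}
The case $\alpha=t$ of Eq.~(\ref{a.j}) produces the damping torque. This is why
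the damping and the stiffness carry the same tensor.

\subsection{Remaining components}

The interactions conserve the number of atoms locally, so
\begin{equation}
2\im\Phi^\dagger\cR=\partial_tn+\nabla\cdot\im\Phi^\dagger\nabla\Phi
-2\Gamma\im\Phi^\dagger\partial_t\Phi
\simeq\partial_tn+\nabla\cdot(n\bm v)-2\Gamma na .
\label{a.im}
\end{equation}
This is $O(\nu)$ by Eq.~(\ref{eq.cont}).

For the real part, put $h=pF_z+qF_z^2+c_{\rm dd}\bm b\cdot\bm F$. Then
\begin{equation}
\re\Phi^\dagger\cR=-\im\Phi^\dagger\partial_t\Phi-\tfrac\Gamma2\partial_tn
+\tfrac14\nabla^2n-\tfrac12|\nabla\Phi|^2-nP-\Phi^\dagger h\Phi
-2\epsilon^{-1}W(\Phi).
\end{equation}
Since
$\partial_j\zeta_2^\dagger\,\partial_j\zeta_0=-\frac14s_1s_2\kappa_j\kappa_j$,
the first-order part of $\frac12|\nabla\Phi|^2+\Phi^\dagger h\Phi$ is
\begin{equation}
-\tfrac12ns_1s_2\re(\bar\eta\sigma)=-2n^2|\eta|^2/\epsilon .
\end{equation}
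It cancels $2\epsilon^{-1}W(\Phi)\simeq2n^2|\eta|^2/\epsilon$. What remains is
$-n$ times the left side of Eq.~(\ref{eq.Jos}), which is $O(\nu)$. Hence
$\Phi^\dagger\cR=O(\nu+\epsilon^2)$. The spinor $\Phi$ has no $\zeta_1$
component, and $r_k=O(\epsilon^2)$ for $k\ge2$. It follows that
$r_0=O(\nu+\epsilon^2)$.

The short-range interaction is invariant under spin rotations, so it drops out
of the spin balance:
\begin{equation}
2\im\Phi^\dagger\bm F\cR=\partial_t\bm f+\partial_i\bm j_i-2\Gamma\bm j_t
-(p\zh+c_{\rm dd}\bm b)\times\bm f-2q\,\zh\times\mathsf N\zh .
\end{equation}
Inserting Eqs.~(\ref{a.dens}) and (\ref{a.j}), we obtain
\begin{align}
2\im\Phi^\dagger\bm F\cR\simeq{}&
F\fh\bigl[\partial_tn+\nabla\cdot(n\bm v)-2\Gamma na\bigr]\nonumber\\
&+Fn\bigl[\partial_t\fh+(\bm v\cdot\nabla)\fh
+\Gamma\fh\times(1-\sT)\partial_t\fh-\fh\times\bm B_{\rm eff}\bigr]\nonumber\\
&+Fn\bigl[\tfrac12\partial_j\fh\times\sT\partial_j\fh
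-q\,\Pi\zh\times\sT\Pi\zh\bigr].
\end{align}
The last bracket is the vector dual to the antisymmetric part of
$\sT\,\Pi\sS\Pi$. It vanishes because $\sT\propto\sS_\perp$ commutes with
$\Pi\sS\Pi$. The first two brackets are $O(\nu)$ by hypothesis.

On the other hand, Eq.~(\ref{a.F}) and the bounds on the other components give
\begin{equation}
n^{-1}\im\Phi^\dagger\bm F\cR=\tfrac12s_1\im(\bar{\bm w}r_1)+O(\epsilon)\,r_1
+O(\nu+\epsilon^2),
\end{equation}
where the middle term is a real-linear function of $r_1$. The map
$r_1\mapsto\im(\bar{\bm w}r_1)$ is an isometry onto the plane normal to $\fh$.
For small $\epsilon$ we can therefore solve for $r_1$, and
$r_1=O(\nu+\epsilon^2)$.

\section{\label{sec:B}Time evolution of the error}

Put $\bar\nu=\nu+\epsilon^2$ and write $\cR=\sqrt n\,\cV\rho$. By
Appendix~\ref{sec:A}, $\rho=O(\bar\nu)$. Below, $\|\cdot\|$ and
$\langle\cdot,\cdot\rangle$ refer to $L^2$, $g\ge1$, and $C$ denotes constants
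with the dependence stated in the theorem. Since $\int n|u|^2=N$, we have
$\|u\|\le C$.

\subsection{Transport velocity}

The matrices $A_\alpha=\cV^\dagger\partial_\alpha\cV$ are anti-Hermitian and
$O(1)$. Define real fields by $\chi_0^\dagger A_j\chi_0=i\tilde v_j$ and
$\chi_0^\dagger A_t\chi_0=i\tilde a$. The exact part of Eq.~(\ref{a.im}) reads
\begin{equation}
\partial_tn+\nabla\cdot(n\tilde{\bm v})=2\Gamma n\tilde a+2n\im\rho_0 .
\label{b.cont}
\end{equation}

We may assume that $\int n\tilde a=0$. To arrange this, multiply $\cV$ by
$e^{i\vartheta(t)}$ with $\dot\vartheta=-N^{-1}\int n\tilde a=O(1)$, and add
$\dot\vartheta$ to $\mu_{\rm h}$. This leaves $\cD$ unchanged and adds
$-i\Gamma\dot\vartheta\chi_0$ to $\rho$. The added term is $O(\bar\nu)$, by the
integral of Eq.~(\ref{b.cont}).

Both terms on the right of Eq.~(\ref{b.cont}) now have zero mean. Solving two
Poisson equations, we find $\bm v_1=O(1)$ and $\bm v_2=O(\bar\nu)$ with
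$\nabla\cdot(n\bm v_1)=2n\tilde a$ and $\nabla\cdot(n\bm v_2)=2n\im\rho_0$. The
velocity $\bm V=\tilde{\bm v}-\Gamma\bm v_1-\bm v_2$ satisfies
$\partial_tn+\nabla\cdot(n\bm V)=0$. With $D_t=\partial_t+\bm V\cdot\nabla$, every
function $X$ obeys
\begin{equation}
\frac d{dt}\int nX=\int nD_tX .
\label{b.tr}
\end{equation}

\subsection{Equation in the moving frame}

We collect the large terms in
\begin{equation}
\cH_0=\int\Bigl[\frac n2|\nabla u|^2+\frac g2n^2(|u|^2-1)^2
+\frac{n^2}\epsilon W(u)\Bigr].
\end{equation}
By rotational invariance, $W(\Psi)=n^2W(e^{\epsilon Y}u)$. The difference
$\epsilon^{-1}n^2[W(e^{\epsilon Y}u)-W(u)]$, the Zeeman energy, and the dipolar
energy are polynomials of degree at most two in $uu^\dagger$, with $O(1)$
coefficients. We expand their integrated sum in
\begin{equation}
Z=uu^\dagger-\chi_0\chi_0^\dagger,\qquad\tr Z^2=(|u|^2-1)^2+2|z|^2 .
\label{b.Z}
\end{equation}
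The result is a constant plus $\int n\tr(H_1Z)+\mathcal B$, where $H_1=O(1)$ is
Hermitian. The quadratic form $\mathcal B$ in $Z$ has a local part with $O(1)$
coefficients and the nonlocal part
$\frac12c_{\rm dd}\langle\bm s,Q\bm s\rangle$, where
$\bm s=n\tr(\cV^\dagger\bm F\cV Z)$.

Substitute $\Psi=\sqrt n\,\cV u$ into Eq.~(\ref{eq.GP}) and multiply by
$\sqrt n\,\cV^\dagger$. This gives
\begin{gather}
(i-\Gamma)n\partial_tu=\frac{\delta(\cH_0+\mathcal B)}{\delta u^\dagger}
-(\mu-\mu_{\rm h})nu+\mathcal Lu,\label{b.u0}\\
\mathcal Lu=-nA_j\partial_ju-\tfrac12[\partial_j(nA_j)]u-\tfrac i2(\partial_tn)u
+\Gamma nA_tu+nH_2u,\\
H_2=H_1+P-iA_t-\tfrac12A_jA_j-\frac{\nabla^2\sqrt n}{2\sqrt n}
+\frac{\Gamma\partial_tn}{2n}.
\end{gather}
The matrix $H_2$ is Hermitian and $O(1)$. The derivative of $\cH_0+\mathcal B$
vanishes at $u=\chi_0$, so the same substitution applied to $\Phi$ gives
$\mathcal L\chi_0=-n\rho$.

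We next isolate a self-adjoint part of $\mathcal L$. Define
\begin{gather}
\tilde A_j=A_j-iV_j-i\Gamma v_{1j},\qquad
\beta=(A_t-i\tilde a)\chi_0,\qquad
H_3=\beta\chi_0^\dagger+\chi_0\beta^\dagger,\\
\mathcal K=-n\tilde A_j\partial_j-\tfrac12[\partial_j(n\tilde A_j)]
+n(H_2+\Gamma H_3).
\end{gather}
The operator $\mathcal K$ is self-adjoint, and
$\chi_0^\dagger\tilde A_j\chi_0=iv_{2j}$. Since $\beta\perp\chi_0$, the matrix
$A_t-i\tilde a-H_3$ annihilates $\chi_0$. The equations for $\bm V$ and $\bm v_1$
give
\begin{equation}
\mathcal Lu=-in\bm V\cdot\nabla u+\mathcal Ku
+\Gamma n\bigl[(A_t-i\tilde a-H_3)z-i\bm v_1\cdot\nabla u\bigr].
\end{equation}
In particular, $\mathcal K\chi_0=-n\rho$. Put
$\mathcal J=\langle u,\mathcal Ku\rangle+\int n\re\rho_0$ and
$\cH=\cH_0+\mathcal B+\mathcal J$. Equation~(\ref{b.u0}) becomes
\begin{gather}
(i-\Gamma)nD_tu=\frac{\delta\cH}{\delta u^\dagger}-(\mu-\mu_{\rm h})nu
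+\Gamma nR,\label{b.u}\\
R=(A_t-i\tilde a-H_3)z-(\bm V+i\bm v_1)\cdot\nabla u,\qquad
|R|\le C(|z|+|\nabla u|).
\end{gather}
The remainder carries a factor $\Gamma$. This makes the final estimate uniform
in the damping.

\subsection{Modulated energy}

From $\mathcal K(u_0\chi_0)=-n\rho u_0-n\tilde A_j\chi_0\,\partial_ju_0$ and
self-adjointness, we obtain
\begin{align}
\mathcal J=\re\int n\Bigl[&z^\dagger(H_2+\Gamma H_3)z
-z^\dagger\tilde A_j\partial_jz
-2z^\dagger\tilde A_j\chi_0\,\partial_ju_0\nonumber\\
&-2z^\dagger\rho\,u_0-i\bar u_0\bm v_2\cdot\nabla u_0
-\rho_0(|u_0|^2-1)\Bigr].
\label{b.J}
\end{align}
The first line has $O(1)$ coefficients, and the second has $O(\bar\nu)$
coefficients. We use Young's inequality, $\|u\|\le C$,
$|u_0|^2-1=|u|^2-1-|z|^2$, and Eq.~(\ref{b.Z}) to find
\begin{equation}
|\mathcal J|+|\mathcal B|\le\frac{n_{\min}}4\|\nabla u\|^2
+C_1\bigl(\|z\|^2+\||u|^2-1\|^2+\bar\nu^2\bigr).
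\label{b.low}
\end{equation}

To control $\|z\|^2$, we use the spin deficit along the local axis,
\begin{equation}
\mathcal M=\int nu^\dagger\Lambda u,\qquad
\Lambda=F-F_z={\rm diag}(0,1,\dots,2F).
\end{equation}
It satisfies $n_{\min}\|z\|^2\le\mathcal M\le C\|z\|^2$. Choose
$g_*=\max(1,4C_1/n_{\min}^2)$ and a sufficiently large constant $K$. Then
$\mathcal F=\cH+K(\mathcal M+\bar\nu^2)$ satisfies
\begin{equation}
C^{-1}(\cD+\bar\nu^2)\le\mathcal F\le C(\cD+\bar\nu^2).
\label{b.eq}
\end{equation}

\subsection{Growth of the modulated energy}

We split the time derivative as
\begin{equation}
\frac{d\cH}{dt}=2\re\Bigl\langle D_tu,\frac{\delta\cH}{\delta u^\dagger}
\Bigr\rangle+\mathcal C,
\end{equation}
where $\mathcal C$ is the rate of change that $\cH$ would have if $D_tu$ were
zero. Take the inner product of Eq.~(\ref{b.u}) with $D_tu$. The chemical
potential drops out, because $\int nD_t|u|^2=dN/dt=0$. Hence
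\begin{equation}
\frac{d\cH}{dt}=-2\Gamma\int n|D_tu|^2-2\Gamma\re\int n(D_tu)^\dagger R
+\mathcal C .
\label{b.dH}
\end{equation}

We claim that $|\mathcal C|\le C(\cD+\bar\nu^2)$. For the local terms of $\cH$ we
use Eq.~(\ref{b.tr}). When $D_tu=0$, we have $D_tZ=0$ and
$D_t\partial_ju=-(\partial_jV_k)\partial_ku$. Moreover,
$D_tn=-n\nabla\cdot\bm V$. Each local term therefore produces terms of the same
form, with coefficients of the same order. In particular, the two large terms of
$\cH_0$, which are nonnegative, are only multiplied by $-\nabla\cdot\bm V$.

For the dipolar term, $D_tu=0$ implies $|D_t\bm s|\le C|Z|$. It remains to bound
\begin{equation}
2\langle Q\bm s,\bm V\cdot\nabla\bm s\rangle
=\langle\bm s,[Q,\bm V\cdot\nabla]\bm s\rangle
-\langle(\nabla\cdot\bm V)\bm s,Q\bm s\rangle .
\end{equation}
Condition~(\ref{eq.Q}) implies
$|\bm k'|\,|\tilde Q(\bm k)-\tilde Q(\bm k')|\le C|\bm k-\bm k'|$. This is
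immediate for $|\bm k-\bm k'|\ge|\bm k'|/2$, and otherwise follows from the mean
value theorem. The Fourier matrix elements of the commutator are thus bounded by
$C|\bm k-\bm k'|\,|\tilde{\bm V}(\bm k-\bm k')|$, where $\tilde{\bm V}$ denotes
the Fourier coefficients of $\bm V$. This sequence is summable, so the commutator
is bounded on $L^2$. The dipolar contribution is at most $C\|Z\|^2\le C\cD$,
which proves the claim.

For $\mathcal M$, Eqs.~(\ref{b.tr}) and (\ref{b.u}) give
\begin{equation}
\frac{d\mathcal M}{dt}
=2\im\Bigl\langle\Lambda u,\frac{\delta\cH}{\delta u^\dagger}\Bigr\rangle
+2\Gamma\im\int n(\Lambda u)^\dagger(R+D_tu).
\label{b.dM}
\end{equation}
The first term is the derivative of $\cH$ under the uniform rotation
$u\to e^{i\vartheta\Lambda}u$. The functional $\cH_0$, which contains all the
large coefficients, is exactly invariant under this rotation. The rotation fixes
$u_0$, multiplies the components of $z$ by phases, and sends $Z$ to
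$e^{i\vartheta\Lambda}Ze^{-i\vartheta\Lambda}$. The derivatives of $\mathcal J$
and $\mathcal B$ are therefore bounded by $C(\cD+\bar\nu^2)$, as in
Eq.~(\ref{b.low}). In the second term, $|\Lambda u|\le2F|z|$.

Combining Eqs.~(\ref{b.eq}), (\ref{b.dH}), and (\ref{b.dM}), we arrive at
\begin{equation}
\frac{d\mathcal F}{dt}\le-2\Gamma n_{\min}\|D_tu\|^2
+C\Gamma\|D_tu\|\cD^{1/2}+C(\cD+\bar\nu^2)\le C\mathcal F .
\end{equation}
The last step uses Young's inequality and $\Gamma\le1$. Gronwall's lemma and
Eq.~(\ref{b.eq}) give Eq.~(\ref{eq.main}).

\subsection{Wave function and observables}

Let $\langle u_0\rangle$ be the spatial mean of $u_0$. The Poincar\'e inequality
gives $\|u_0-\langle u_0\rangle\|\le C\|\nabla u\|$. Also,
$\bigl||u_0|-1\bigr|\le\bigl||u|^2-1\bigr|+|z|$ pointwise. Hence
$\bigl||\langle u_0\rangle|-1\bigr|\le C\cD^{1/2}$. With
$\vartheta=\arg\langle u_0\rangle$, we obtain
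$\|u-e^{i\vartheta}\chi_0\|_{H^1}\le C\cD^{1/2}$.

This bounds the first term of Eq.~(\ref{eq.obs}) and, with Eq.~(\ref{a.dens}),
the last. For any constant matrix $X$,
$\Psi^\dagger X\Psi-\Phi^\dagger X\Phi=n\tr(\cV^\dagger X\cV Z)$, whose norm is
at most $C\cD^{1/2}$ by Eq.~(\ref{b.Z}). With Eq.~(\ref{a.dens}), this bounds the
two middle terms and completes the proof.

\section{\label{sec:C}Construction of regular families}

Fix $\Gamma>0$ and the profile $n_0$. We take $\cU$ and $P$ as the unknowns and
define $n$ by Eq.~(\ref{eq.n}). Then $\int n=N$, and $P=U+gn-\mu_{\rm h}$ for a
suitable $\mu_{\rm h}(t)$. Equations~(\ref{eq.LLG}), (\ref{eq.cont}), and
(\ref{eq.Jos}) now depend smoothly on $(\epsilon,g^{-1})$ near $(0,0)$. At
$(0,0)$, the first two are the uncorrected incompressible equations for $\cU$,
and the third defines $P$. Let $(\cU^{(0)},P^{(0)})$ be a smooth solution on
$[0,T]$. We set
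\begin{gather}
\cU=\cU^{(0)}\exp(\epsilon X_1+g^{-1}X_2),\qquad
P=P^{(0)}+\epsilon P_1+g^{-1}P_2,\\
X_l=i\phi_l+\tfrac12(\psi_lF_--\bar\psi_lF_+),\qquad l=1,2,
\end{gather}
with real $\phi_l$ and complex $\psi_l$.

To first order, $X_l$ changes $v_\alpha$ by $\partial_\alpha\phi_l$ plus terms
without derivatives of $X_l$, and it changes $\fh$ by $\re(\bar\psi_l\bm w)$. The
terms linear in $\epsilon$ and $g^{-1}$ in Eq.~(\ref{eq.cont}) and in the $\bm w$
component of Eq.~(\ref{eq.LLG}) therefore read
\begin{equation}
2\Gamma\partial_t\phi_l=\nabla^2\phi_l+\cdots,\qquad
2(\Gamma-i)\partial_t\psi_l=\nabla^2\psi_l+\cdots .
\label{c.par}
\end{equation}
The dots stand for smooth sources, fixed by $(\cU^{(0)},P^{(0)})$, and for linear
terms in $(\phi_l,\psi_l)$ with at most one spatial derivative. The latter are
bounded from $H^{s+1}$ to $H^s$ for every $s$, since $\tilde Q$ is bounded.

The diffusion coefficients $1/(2\Gamma)$ and $1/[2(\Gamma-i)]$ have positive real
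parts. The linear parabolic system~(\ref{c.par}) thus has a unique smooth
solution on $[0,T]$ with zero initial data, by the usual $H^s$ energy
estimates~\cite{Taylor}. The linear terms of Eq.~(\ref{eq.Jos}) then give $P_1$
and $P_2$ explicitly. By Taylor's theorem, all three equations hold up to
$O(\epsilon^2+g^{-2})$, and the family is regular for large $g$.

The uncorrected incompressible equations have the same parabolic principal part
as Eq.~(\ref{c.par}). The local existence theorem for quasilinear parabolic
systems~\cite{Taylor} therefore provides $\cU^{(0)}$ on some interval $[0,T]$ for
every smooth initial spinor.

\end{document}
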